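\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\sci}{\mathrm{SCI}}
\newcommand{\scimk}{\mathrm{SCI}_{\mathtt{mk}}}
\newcommand{\scimr}{\mathrm{SCI}_{\mathtt{mk},\mathtt{ran}}}
\newcommand{\Nat}{\mathtt{nat}}
\newcommand{\Comm}{\mathtt{comm}}
\newcommand{\Var}{\mathtt{var}}
\newcommand{\Skip}{\mathtt{skip}}
\newcommand{\random}{\mathtt{random}}
\newcommand{\mk}{\mathtt{mkvar}}
\newcommand{\mkvar}[2]{\mathtt{mkvar}~#1~#2}
\newcommand{\while}[2]{\mathtt{while}~#1~\mathtt{do}~#2}
\newcommand{\zcond}[3]{\mathtt{ifzero}~#1~\mathtt{then}~#2~\mathtt{else}~#3}
\newcommand{\cond}[3]{\mathtt{if}~#1~\mathtt{then}~#2~\mathtt{else}~#3}
\newcommand{\new}[2]{\mathtt{new}~#1~\mathtt{in}~#2}
\newcommand{\seq}{\mathbin{;}}
\newcommand{\deref}{\mathord{!}}
\newcommand{\rd}{\mathsf{read}}
\newcommand{\wt}{\mathsf{write}}
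\newcommand{\switch}{\mathsf{switch}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\tr}[2]{\langle #1{:}\,#2\rangle}
\newcommand{\der}{\mathrel{\triangleright}}
\newcommand{\eval}{\Downarrow}
\newcommand{\upd}[3]{(#1\mid #2\mapsto #3)}
\newcommand{\go}[1]{\xrightarrow{#1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Full abstraction by reduction to commands]{Full abstraction for
Syntactic Control of Interference by reduction to commands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reddy's object-spaces model describes a program of Reynolds's Syntactic
Control of Interference by the sequences of events that it exchanges with
its free identifiers. McCusker proved that the model is fully abstract,
and that it remains so when the language is extended with bad variables,
or with bad variables and random choice.

We give a simpler proof. Contexts with free assignable variables reduce
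equality of denotations at any type to equality of denotations of
commands. The reduction is exact, because free variables need not behave
like storage cells. The denotation of a command records the reads and
writes made by its evaluations, so the remaining difficulty, that a write
can pass for a read, is settled by determinism of evaluation.

The proof is self-contained and includes soundness. It uses no coherence
spaces, no universal type and no ordering of higher-type events.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the semantics of Syntactic Control of Interference
($\sci$), a higher-order imperative language in which a procedure may not
share identifiers with its argument~\cite{Reynolds}. Reddy~\cite{Reddy}
interpreted its programs as relations between sequences of events.
McCusker~\cite{McC02,McC10} showed that this interpretation is \emph{fully
abstract}: two terms have the same denotation exactly when no program
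context distinguishes them. In~\cite{McC10} the theorem is proved for three
languages, namely $\sci$, its extension $\scimk$ by the bad-variable
constructor $\mk$, and the further extension $\scimr$ by a random number
generator. We give a new proof for all three.

The hardest case is $\sci$ itself. A context which offers a storage cell
holding $n$, and hopes to see it read, cannot prevent the program from
writing $n$ instead. McCusker's proof follows this ambiguity through the
whole type hierarchy. It defines a positive and a negative read-write
order at every type, and builds testing and producing terms which are
correct up to those orders, each producer coming with an initial and a
final store. It then equips every type with a coherence relation, shows
that all terms respect coherence, and relates coherence to the two orders.

Our approach is to dispose of higher types before the ambiguity arises. In
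the model, a \emph{free} identifier of type $\Var$ can take part in any
sequence of reads and writes. Such identifiers can therefore feed a term
any prescribed input and record its output exactly. This reduces the
theorem to commands whose free identifiers all have type $\Var$. For these
commands the semantics has a plain operational meaning: the traces which a
store can execute are the logs of the evaluations from that store. A
deterministic program has at most one such log, and this fact does the
work previously done by coherence.

Sections~\ref{sec:sci} and~\ref{sec:model} define the language and the
model, and prove the correspondence between traces and logs, which also
gives soundness. Section~\ref{sec:reduction} contains the reduction to
commands, and Section~\ref{sec:fa} completes the proof. No result from the
literature is assumed.

\subsection{Related work}

The closest work is McCusker's. The proof described above is the one
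in~\cite{McC10}, where it is said to be essentially that of~\cite{McC02}.
We borrow several of its devices: the simultaneous construction of tests
and producers, the use of a counter, the initial values given to cells in
Lemma~\ref{lem:replay}, the read-write order at the single type $\Var$,
and the closing argument which traps one trace between two others. What we
add is the exact reduction by unconstrained variables, and the use of
evaluation logs in place of coherence.

For $\scimr$, the proof in~\cite{McC10} shows that every type is a
definable retract of $\Nat$, a method discussed in general by
Longley~\cite{Longley}. Our reduction is similar in spirit, with free
variables taking over the roles of both $\random$ and $\mk$. We do not need
the universal type or the categorical setting of~\cite{McC10}, and we do
not reprove the results about them.

For soundness we present the model by inference rules and argue by
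induction on the size of derivations. This technique is familiar from
non-idempotent intersection types; see de Carvalho~\cite{deCarvalho}. It
replaces the reducibility arguments of~\cite{McC10} and covers the three
languages together.

Laird~\cite{Laird} used the relational model to show that equivalence in
finitary $\sci$ is decidable while approximation is not. For Idealized
Algol, McCusker~\cite{McC03} showed that $\mk$ is conservative for
equivalence, and Murawski~\cite{Murawski} showed that this fails in the
presence of non-local control.

\section{Syntactic Control of Interference}
\label{sec:sci}

We use the languages of~\cite{McC10}. Types and terms are given by
\begin{align*}
A ::={}& \Nat \mid \Comm \mid \Var \mid A\multimap A,\\
M ::={}& x \mid \lambda x.M \mid MM \mid n \mid M\odot M \mid \Skip
   \mid M\seq M \mid M:=M \mid \deref M\\
 \mid{}& \while{M}{M} \mid \zcond{M}{M}{M} \mid \new{x}{M}\\
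 \mid{}& \mkvar{M}{M} \mid \random .
\end{align*}
Here $\odot$ ranges over arithmetic operations, including addition and
truncated subtraction. The whole language is $\scimr$. Omitting $\random$
gives $\scimk$, and omitting $\mk$ as well gives $\sci$.

Each identifier has a fixed type. Abstraction and application are simply
typed, subject to the \emph{affine condition}: in an application $MN$, the
terms $M$ and $N$ have no free identifier in common. The operands of the
other constructs may share identifiers. With $B$ ranging over the base
types $\Nat$, $\Comm$ and $\Var$, their signatures are
\[
\begin{array}{r@{\;:\;}l@{\qquad}r@{\;:\;}l}
n,\ \random & \Nat & \Skip & \Comm\\
\odot & (\Nat,\Nat)\to\Nat & {\seq} & (\Comm,B)\to B\\
{:=} & (\Var,\Nat)\to\Comm & \deref & \Var\to\Nat\\
\mathtt{while} & (\Nat,\Comm)\to\Comm & \mathtt{ifzero} & (\Nat,B,B)\to B
\end{array}
\]
and $\mk:(\Nat\multimap\Comm,\Nat)\to\Var$. The block $\new{x}{M}$ binds
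$x:\Var$ and has the type of $M$, which must be $\Nat$ or $\Comm$. From now
on all terms are well typed and taken up to renaming of bound identifiers.
We write $\Gamma\vdash M:A$ if $M$ has type $A$ and its free identifiers
are listed in $\Gamma$. A \emph{variable} is an identifier of type $\Var$,
and a \emph{command} is a term of type $\Comm$.

A \emph{store} $\sigma$ maps finitely many variables to natural numbers,
and $\upd{\sigma}{x}{n}$ denotes its update or extension at $x$. The
\emph{values} are the numerals, $\Skip$, variables, abstractions and terms
$\mkvar{M}{N}$. Figure~\ref{fig:eval} defines the judgment
$\sigma,M\eval\sigma',V$, where $\sigma$ and $\sigma'$ have the same domain
and this contains the free identifiers of $M$. We call a proof tree for
such a judgment an \emph{evaluation}.

\begin{figure}[ht]
\small
\begin{gather*}
\frac{}{V\eval V}\qquad
\frac{}{\random\eval n}\qquad
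\frac{M\eval\lambda x.P\quad P[N/x]\eval V}{MN\eval V}\\[1ex]
\frac{M\eval m\quad N\eval n}{M\odot N\eval m\odot n}\qquad
\frac{M\eval\Skip\quad N\eval V}{M\seq N\eval V}\\[1ex]
\frac{M\eval 0\quad N_1\eval V}{\zcond{M}{N_1}{N_2}\eval V}\qquad
\frac{M\eval n+1\quad N_2\eval V}{\zcond{M}{N_1}{N_2}\eval V}\\[1ex]
\frac{M\eval n+1}{\while{M}{N}\eval\Skip}\qquad
\frac{M\eval 0\quad N\eval\Skip\quad \while{M}{N}\eval\Skip}
     {\while{M}{N}\eval\Skip}\\[1ex]
\frac{N\eval n\quad M\eval\mkvar{P}{Q}\quad Pn\eval\Skip}{M:=N\eval\Skip}
\qquad
\frac{M\eval\mkvar{P}{Q}\quad Q\eval n}{\deref M\eval n}\\[1ex]
\frac{\sigma,N\eval\sigma',n\quad \sigma',M\eval\sigma'',x}
     {\sigma,M:=N\eval\upd{\sigma''}{x}{n},\Skip}\qquad
\frac{\sigma,M\eval\sigma',x}{\sigma,\deref M\eval\sigma',\sigma'(x)}\\[1ex]
\frac{\upd{\sigma}{x}{0},M\eval\upd{\sigma'}{x}{n},V}
     {\sigma,\new{x}{M}\eval\sigma',V}\quad(x\notin\mathrm{dom}\,\sigma)
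\end{gather*}
\caption{Evaluation. Where stores are omitted, the store is passed through
the premises from left to right, and an axiom leaves it unchanged.}
\label{fig:eval}
\end{figure}

Two properties follow by induction on evaluations. First, $V$ has the type
of $M$ and no new free identifiers. In particular, in the application rule
$(\lambda x.P)N$ satisfies the affine condition. So does $P[N/x]$, since
$x$ occurs on at most one side of each application in $P$. Second,
evaluation without $\random$ is \emph{deterministic}: given $\sigma$ and
$M$ there is at most one evaluation, up to the names of local variables.
Indeed, at each stage the term and the results of the premises so far
determine the next premise or the conclusion.

Let $L$ be one of the three languages, and let $\Gamma\vdash M,N:A$ be
terms of $L$. They are \emph{contextually equivalent}, written
$M\cong_L N$, if
\[
C[M]\eval V\iff C[N]\eval V
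\]
for all values $V$ and all contexts $C[-]$ of $L$ which make both terms
into closed terms of type $\Nat$ or $\Comm$. Since contexts compose,
placing equivalent terms in a context of $L$ gives equivalent terms.

\section{The object-spaces model}
\label{sec:model}

In this section we present the model by inference rules and relate its
derivations to evaluations. Everything applies to $\scimr$, and hence to
the two smaller languages.

\subsection{Events and traces}

Each type has a set of \emph{events}:
\begin{gather*}
\sem{\Nat}=\mathbb N,\qquad \sem{\Comm}=\{*\},\qquad
\sem{\Var}=\{\rd(n),\wt(n)\mid n\in\mathbb N\},\\
\sem{A\multimap B}=\sem{A}^*\times\sem{B}.
\end{gather*}
A \emph{trace} $\gamma$ assigns to each identifier $x:A$ a finite sequence
$\gamma(x)\in\sem{A}^*$, empty for all but finitely many $x$. We write
$\eps$ for the empty sequence and the empty trace, and $\tr{x}{s}$ for the
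trace which is $s$ at $x$ and empty elsewhere. Traces are concatenated
componentwise. Thus traces on disjoint sets of identifiers commute, and
each can be recovered from their product.

Events of type $\Var$ act on numbers by the transitions $n\go{\rd(n)}n$ and
$m\go{\wt(n)}n$, and sequences act by composing transitions. For a trace
$\gamma$ on the domain of a store $\sigma$, we write
$\sigma\go{\gamma}\sigma'$ if $\sigma(x)\go{\gamma(x)}\sigma'(x)$ for every
$x$ in that domain. There is at most one such $\sigma'$. If there is one,
$\gamma$ is \emph{executable} from $\sigma$. We use the same word for a
sequence acting on a number.

The judgment $\gamma\der M:a$ says that $M$ can produce the event $a$ while
using its free identifiers as described by $\gamma$. Identifiers and
binders have the rules
\[
\frac{}{\tr{x}{a}\der x:a}\qquad
\frac{\gamma\tr{x}{s}\der M:b}{\gamma\der\lambda x.M:(s,b)}\qquad
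\frac{\gamma\tr{x}{s}\der M:b}{\gamma\der\new{x}{M}:b}
\]
where $\gamma(x)=\eps$ and, in the last rule, $s$ is executable from $0$.
All the other rules have the form
\[
\frac{\gamma_1\der M_1:a_1\quad\cdots\quad\gamma_k\der M_k:a_k}
     {\gamma_1\cdots\gamma_k\der M:a}
\]
and are listed in Figure~\ref{fig:model}. The \emph{size} of a derivation
is its number of rule instances. Note that a derivable judgment
$\gamma\der M:a$ has $\gamma$ empty outside the free identifiers of $M$.

\begin{figure}[ht]
\small
\[
\begin{array}{l@{\qquad}l}
\text{Conclusion} & \text{Premises, in order}\\ \hline
n:n,\quad \Skip:*,\quad \random:n & \text{none}\\
M\odot N:m\odot n & M:m,\quad N:n\\
M\seq N:b & M:*,\quad N:b\\
\zcond{M}{N_1}{N_2}:b & M:0,\quad N_1:b\\
\zcond{M}{N_1}{N_2}:b & M:n+1,\quad N_2:b\\
\while{M}{N}:* & M:n+1\\
\while{M}{N}:* & M:0,\quad N:*,\quad \while{M}{N}:*\\
(M:=N):* & N:n,\quad M:\wt(n)\\
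\deref M:n & M:\rd(n)\\
\mkvar{M}{N}:\wt(n) & Mn:*\\
\mkvar{M}{N}:\rd(n) & N:n\\
MN:b & M:(a_1\cdots a_k,b),\quad N:a_1,\ \ldots,\ N:a_k
\end{array}
\]
\caption{The rules which concatenate the traces of their premises.}
\label{fig:model}
\end{figure}

The denotation of a term is
\[
\sem{M}=\{(\gamma,a)\mid \gamma\der M:a\}.
\]
Writing a trace on $x_1,\dots,x_m$ as the tuple
$(\gamma(x_1),\dots,\gamma(x_m))$ turns our rules into the defining clauses
of~\cite[Figure~1 and Section~6]{McC10}, with the clause for loops unrolled
one iteration at a time. The same sets of tuples represent the denotations
in that paper's category of monoids and relations.

We extend the notation to sequences: $\gamma\der M:a_1\cdots a_k$ means
that $\gamma=\gamma_1\cdots\gamma_k$ with $\gamma_i\der M:a_i$ for each
$i$. For $k=0$ it means that $\gamma=\eps$. If $K$ is a command and
$\gamma\der K:*$, we call $\gamma$ a \emph{trace of $K$}.

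\subsection{Soundness}

We begin with substitution, which is where the affine condition is needed.

\begin{lem}\label{lem:beta}
For a term $(\lambda x.P)N$, we have $\gamma\der(\lambda x.P)N:b$ if and
only if $\gamma\der P[N/x]:b$. Every derivation of the first judgment
yields a strictly smaller derivation of the second.
\end{lem}

\begin{proof}
Choose bound identifiers, including $x$, distinct from each other and from
all free ones. Apart from one application rule and one abstraction rule, a
derivation of the first judgment consists of a derivation $D$ of
$\gamma_0\tr{x}{a_1\cdots a_k}\der P:b$ and derivations $E_i$ of
$\delta_i\der N:a_i$, where $\gamma=\gamma_0\delta_1\cdots\delta_k$. Since
the rules concatenate from left to right, $D$ has exactly $k$ axioms for
$x$, and their events from left to right are $a_1,\dots,a_k$.

Substitute $N$ for $x$ throughout $D$, replace the $i$th of these axioms by
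$E_i$, and recompute the traces. By the affine condition, the free
identifiers of $N$ do not occur in $D$. Their components at the root
therefore come from $E_1,\dots,E_k$ alone, in that order. The component of
$x$ disappears, and all other components are unchanged, so the rules for
binders remain valid. This derives $\gamma\der P[N/x]:b$ with $k+2$ fewer
rule instances.

Conversely, every derivation for $P[N/x]$ arises in this way, by induction
on the derivation. If $P=x$, take $D$ to be an axiom and $E_1$ to be the
whole derivation. Otherwise the last rule belongs to the outermost
construct of $P$, and its premises concern the terms $P'[N/x]$, where $P'$
runs through the premises of the same rule for $P$. Decompose these
premises and apply that rule to obtain $D$.
\end{proof}

The \emph{log} of an evaluation is a trace recording its accesses to the
store. It is the concatenation of the logs of the premises, from left to
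right, modified as follows in the last three rules of
Figure~\ref{fig:eval}. Assignment to $x$ appends $\tr{x}{\wt(n)}$,
dereferencing $x$ appends $\tr{x}{\rd(\sigma'(x))}$, and a block erases the
component of its local variable. We write $\sigma,M\eval_\ell\sigma',V$ if
there is an evaluation with log $\ell$. By induction on evaluations,
\begin{equation}\label{eq:log}
\sigma,M\eval_\ell\sigma',V\quad\text{implies}\quad\sigma\go{\ell}\sigma'.
\end{equation}

In the next two proofs we leave implicit the stores passed from one premise
to the next. We also identify the event $*$ with the value $\Skip$, so that
for a value $V$ of type $\Nat$ or $\Comm$ the only derivable judgment is
$\eps\der V:V$. We call arithmetic, sequencing, conditionals and loops the
\emph{sequential constructs}. Their rules in Figures~\ref{fig:eval}
and~\ref{fig:model} match premise for premise.

\begin{lem}\label{lem:expand}
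If $\sigma,M\eval_\ell\sigma',V$ and $\delta\der V:a$, then
$\ell\delta\der M:a$.
\end{lem}

\begin{proof}
By induction on the evaluation. At types $\Nat$ and $\Comm$ the claim is
just $\ell\der M:V$. The cases of values and $\random$ are immediate.

\emph{Sequential constructs.} Apply the inductive hypothesis to each
premise, passing $\delta$ and $a$ to the last one in the case of sequencing
or a conditional. Then use the matching rule of Figure~\ref{fig:model}.

\emph{Blocks.} The premise has log $\ell\tr{x}{s}$, and $s$ is executable
from $0$ by~\eqref{eq:log}. Apply the inductive hypothesis and the rule for
$\mathtt{new}$.

\emph{Application.} Let $M=M_0N$, with $M_0\eval_{\ell_1}\lambda x.P$ and
$P[N/x]\eval_{\ell_2}V$. The inductive hypothesis and Lemma~\ref{lem:beta}
give $\ell_2\delta\der(\lambda x.P)N:a$. Hence
$\ell_2\delta=\delta_0\delta_1$, with $\delta_0\der\lambda x.P:(s,a)$ and
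$\delta_1\der N:s$ for some $s$. The inductive hypothesis for $M_0$ gives
$\ell_1\delta_0\der M_0:(s,a)$, and so $\ell_1\ell_2\delta\der M_0N:a$.

\emph{Assignment and dereferencing.} The log of $M_0:=N$ is
$\ell_1\ell_2\ell_3$, where $N\eval_{\ell_1}n$ and $M_0\eval_{\ell_2}W$.
Either $W=x$ and $\ell_3=\tr{x}{\wt(n)}$, or $W=\mkvar{P}{Q}$ and
$Pn\eval_{\ell_3}\Skip$. In both cases $\ell_3\der W:\wt(n)$, in the second
by the inductive hypothesis. The inductive hypothesis now gives
$\ell_1\der N:n$ and $\ell_2\ell_3\der M_0:\wt(n)$, as required. For
$\deref M_0$, omit $N$ and use $\rd(n)$ and $Q$ in place of $\wt(n)$ and
$Pn$.
\end{proof}

\begin{lem}\label{lem:run}
Suppose that $\gamma\der M:a$, that the free identifiers of $M$ lie in the
domain of $\sigma$, and that $\gamma$ is executable from $\sigma$. Then
there are an evaluation $\sigma,M\eval_\ell\sigma',V$ and a trace $\delta$
such that $\gamma=\ell\delta$ and $\delta\der V:a$, the latter by a
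derivation no larger than the given one.
\end{lem}

\begin{proof}
By induction on the size of the derivation. At types $\Nat$ and $\Comm$ the
claim is just $M\eval_\gamma a$. Whenever a prefix of $\gamma$ has been
obtained as a log, \eqref{eq:log} shows that the rest is executable from
the store reached. This permits the successive uses of the inductive
hypothesis below. For values and $\random$, take $\ell=\eps$.

\emph{Sequential constructs.} Apply the inductive hypothesis to the
premises from left to right. Each premise before the last has type $\Nat$
or $\Comm$, so its whole trace becomes its log. Combine the evaluations by
the matching rule of Figure~\ref{fig:eval}. The derivation for $V$ is an
axiom or the one obtained from the last premise.

\emph{Blocks.} Choose the local variable $x$ outside the domain of
$\sigma$. The trace $\gamma\tr{x}{s}$ of the premise is executable from
$\upd{\sigma}{x}{0}$, so it is the log of an evaluation of the body. The
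block rule erases $s$.

\emph{Application.} Let $M=M_0N$ and $\gamma=\gamma_0\gamma_1$, with
$\gamma_0\der M_0:(s,a)$ and $\gamma_1\der N:s$. The inductive hypothesis
gives $M_0\eval_{\ell_1}\lambda x.P$, with $\gamma_0=\ell_1\delta_0$ and
$\delta_0\der\lambda x.P:(s,a)$. By its size bound,
$\delta_0\gamma_1\der(\lambda x.P)N:a$ has a derivation no larger than the
given one. By Lemma~\ref{lem:beta}, $\delta_0\gamma_1\der P[N/x]:a$ has a
strictly smaller one. Apply the inductive hypothesis to it, and then the
evaluation rule for application.

\emph{Assignment and dereferencing.} For $M_0:=N$, the inductive hypothesis
gives $N\eval_{\ell_1}n$ and $M_0\eval_{\ell_2}W$, where
$\gamma=\ell_1\ell_2\eta$ and $\eta\der W:\wt(n)$ has a derivation smaller
than the given one. If $W=x$, then $\eta=\tr{x}{\wt(n)}$, which is what
assignment appends to the log. If $W=\mkvar{P}{Q}$, then $\eta\der Pn:*$,
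and the inductive hypothesis gives $Pn\eval_\eta\Skip$. Either way the
assignment has an evaluation with log $\gamma$. For $\deref M_0$, omit $N$
and use $\rd(n)$ and $Q$ as before. In the case $W=x$, executability of
$\eta=\tr{x}{\rd(n)}$ ensures that $x$ does hold $n$.
\end{proof}

Together with~\eqref{eq:log}, these lemmas say that logs are the executable
traces.

\begin{cor}\label{cor:logs}
If $M$ has type $\Nat$ or $\Comm$ and its free identifiers lie in the
domain of $\sigma$, then
\[
\sigma,M\eval_\gamma\sigma',V
\quad\iff\quad
\gamma\der M:V\ \text{ and }\ \sigma\go{\gamma}\sigma'.
\]
\end{cor}

\begin{thm}[Soundness]\label{thm:sound}
If $\Gamma\vdash M,N:A$ are terms of $L$ and $\sem{M}=\sem{N}$, then
$M\cong_L N$.
\end{thm}

\begin{proof}
The rules determine the denotation of a compound term from those of its
immediate subterms, so $\sem{C[M]}=\sem{C[N]}$ for every suitable context.
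Apply Corollary~\ref{cor:logs} with the empty store.
\end{proof}

\section{Reduction to commands}
\label{sec:reduction}

We now show how to turn a question about an event of any type into a
question about a trace of a command. All the terms and contexts built in
this section belong to $\sci$.

\subsection{Some derived constructs}

The command $\Omega=\while{0}{\Skip}$ has no derivations. For a variable
$c$, we write $\cond{\deref c=n}{P}{Q}$ for
\[
\zcond{(\deref c-n)+(n-\deref c)}{P}{Q}.
\]

We extend sequencing to terms $P$ of function type by the recursive
definition $K\seq P=\lambda z.(K\seq Pz)$, with $z$ fresh. Since
$\gamma\tr{z}{s}\der Pz:b$ is equivalent to $\gamma\der P:(s,b)$ when
$\gamma(z)=\eps$, induction on types shows that the semantics of sequencing
is unchanged: $\gamma\der K\seq P:a$ if and only if
$\gamma=\gamma_1\gamma_2$ with $\gamma_1\der K:*$ and $\gamma_2\der P:a$.

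Finally we need a term which behaves like $R_j$ on its $j$th use. Let
$R_1,\dots,R_n$, with $n\geq0$, all have the type $B\in\{\Comm,\Var\}$, and
let $c$ be a variable not free in them. Define $\switch_c(R_1,\dots,R_n)$
to be
\[
c:=\deref c+1\seq
\cond{\deref c=1}{R_1}{\cdots\ \cond{\deref c=n}{R_n}{\Omega_B}},
\]
where $\Omega_\Comm=\Omega$ and $\Omega_\Var=\Omega\seq c$. Put
\[
\kappa_j=\rd(j-1)\,\wt(j)\,\rd(j)^{2j},
\]
so that $0\go{\kappa_1\cdots\kappa_n}n$.

\begin{lem}\label{lem:switch}
Suppose that $0\go{\rho_1\cdots\rho_m}n$ and that
$\delta_1,\dots,\delta_m$ are empty at $c$. Then
\[
\tr{c}{\rho_j}\,\delta_j\der\switch_c(R_1,\dots,R_n):e_j
\qquad\text{for }j=1,\dots,m
\]
if and only if $m=n$ and, for each $j$, $\rho_j=\kappa_j$ and
$\delta_j\der R_j:e_j$.
\end{lem}

\begin{proof}
Take the $m$ derivations in turn, and suppose inductively that $c$ holds
$j-1$ before $\rho_j$. The $j$th derivation must read $j-1$, write $j$, and
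then read $j$ twice in each comparison. If $j>n$, it reaches $\Omega_B$,
which is impossible. Otherwise it selects $R_j$ after $j$ comparisons, so
$\rho_j=\kappa_j$ and $\delta_j\der R_j:e_j$, and $c$ now holds $j$. At the
end $c$ holds $m$, so $m=n$. Conversely, the accesses $\kappa_j$ select the
branch $R_j$, and so give the required derivations.
\end{proof}

\subsection{Definability with free variables}

The next lemma constructs tests $T_a[-]$ and producers $P_s$. Their free
identifiers are variables, which we call \emph{probes}. Each occurrence of
a test or producer is given its own fresh probes, and each comes with one
distinguished trace on those probes. We do \emph{not} require this trace to
be executable.

For example, the event $(3\cdot5,7)$ of type $\Nat\multimap\Nat$ describes
a function which obtains $3$ and then $5$ from its argument and returns
$7$. A closed term $M$ has this event exactly when the command
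$u:=M(\deref v)$ has the trace $\tr{v}{\rd(3)\,\rd(5)}\tr{u}{\wt(7)}$.

\begin{lem}\label{lem:probes}
Let $A$ be a type.
\begin{enumerate}
\item For every $a\in\sem{A}$ there are a context $T_a[-]$ of type $\Comm$
and a trace $\tau_a$ on its probes such that, for all terms $M:A$ and
traces $\gamma$ not involving those probes,
\[
\tau_a\gamma\der T_a[M]:*\quad\iff\quad\gamma\der M:a.
\]
\item For every $s\in\sem{A}^*$ there are a term $P_s:A$ and a trace
$\pi_s$ on its probes such that, for all $t\in\sem{A}^*$,
\[
\pi_s\der P_s:t\quad\iff\quad t=s.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By induction on the type. At base types, both claims can be read off from
Figure~\ref{fig:model} for the following choices.
\[
\begin{array}{l|l|l|l}
A & a & T_a[M] & \tau_a\\ \hline
\Comm & * & M & \eps\\
\Nat & n & v:=M & \tr{v}{\wt(n)}\\
\Var & \rd(n) & v:=\deref M & \tr{v}{\wt(n)}\\
\Var & \wt(n) & M:=n & \eps
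\end{array}
\]
\[
\begin{array}{l|l|l|l}
A & s & P_s & \pi_s\\ \hline
\Comm & *^k & v:=0 & \tr{v}{\wt(0)^k}\\
\Nat & n_1\cdots n_k & \deref v & \tr{v}{\rd(n_1)\cdots\rd(n_k)}\\
\Var & s & v & \tr{v}{s}
\end{array}
\]

\emph{Tests at $A\multimap B$.} Put $T_{(s,b)}[M]=T_b[MP_s]$ and
$\tau_{(s,b)}=\tau_b\pi_s$. Using (1) at $B$, the application rule, and (2)
at $A$,
\begin{align*}
\tau_b\pi_s\gamma\der T_b[MP_s]:*
&\iff \pi_s\gamma\der MP_s:b\\
&\iff \gamma\der M:(t,b)\text{ and }\pi_s\der P_s:t\text{ for some }t\\
&\iff \gamma\der M:(s,b).
\end{align*}

\emph{Producers at $A\multimap B$.} Let $s=(s_1,b_1)\cdots(s_n,b_n)$, and
take a fresh identifier $y:A$. If $s_j=a_1\cdots a_k$, put
\[
R_j=T_{a_1}[y]\seq\cdots\seq T_{a_k}[y]\seq\Skip,\qquad
\theta_j=\tau_{a_1}\cdots\tau_{a_k}.
\]
These tests have disjoint probes, so (1) at $A$ gives
\begin{equation}\label{eq:R}
\theta_j\tr{y}{t}\der R_j:*\quad\iff\quad t=s_j.
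\end{equation}
With one more probe $c$, let $S=\switch_c(R_1,\dots,R_n)$, and define
\[
P_s=\lambda y.\,(S\seq P_{b_1\cdots b_n}),\qquad
\pi_s=\tr{c}{\kappa_1\cdots\kappa_n}\,\theta_1\cdots\theta_n\,
      \pi_{b_1\cdots b_n}.
\]
The affine condition holds, because $y$ is shared only by sequencing and
conditionals. The terms $S$ and $P_{b_1\cdots b_n}$ have no free identifier
in common. Hence $\pi_s\der P_s:(t_1,b'_1)\cdots(t_m,b'_m)$ holds exactly
when
\begin{enumerate}
\item[(i)] $\pi_{b_1\cdots b_n}\der P_{b_1\cdots b_n}:b'_1\cdots b'_m$, and
\item[(ii)] $\tr{c}{\kappa_1\cdots\kappa_n}\,\theta_1\cdots\theta_n$
factors as $\eta_1\cdots\eta_m$ with $\eta_j\tr{y}{t_j}\der S:*$ for
each~$j$.
\end{enumerate}
By (2) at $B$, condition (i) says that $m=n$ and $b'_j=b_j$ for all $j$. If
(ii) holds, Lemma~\ref{lem:switch} shows that the $j$th derivation has
$c$-component $\kappa_j$ and selects $R_j$. No other derivation then uses
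the probes of $R_j$, so $\eta_j=\tr{c}{\kappa_j}\theta_j$, and $t_j=s_j$
by~\eqref{eq:R}. Conversely, if $m=n$ and $t_j=s_j$ for all $j$, these
$\eta_j$ satisfy (ii).
\end{proof}

\section{Full abstraction}
\label{sec:fa}

It remains to treat \emph{commands over variables}, by which we mean
commands whose free identifiers all have type $\Var$. Their subterms may
have any type.

\subsection{Commands over variables}

A trace of such a command need not be executable. To observe it
nevertheless, we direct each access to a cell of its own. For events of
type $\Var$, write $e\preceq e'$ if $e=e'$, or if $e=\rd(k)$ and
$e'=\wt(k)$ for some $k$. For traces on variables, write
$\gamma\preceq\gamma'$ if, for every $x$, the sequences $\gamma(x)$ and
$\gamma'(x)$ have the same length and are related position by position.
This is a partial order.

\begin{lem}\label{lem:replay}
Let $\gamma$ be a trace on variables $x_1,\dots,x_m$. There are stores
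$\sigma,\sigma'$ and a context $C_\gamma[-]$ of $\sci$ such that, for every
command $K$ with free identifiers among the $x_i$, the logs of the
evaluations
\[
\sigma,C_\gamma[K]\eval\sigma',\Skip
\]
are in bijection with the traces $\gamma'$ of $K$ satisfying
$\gamma\preceq\gamma'$. There is also a context $C'_\gamma[-]$ of $\scimk$
for which this holds with $\gamma=\gamma'$ in place of
$\gamma\preceq\gamma'$.
\end{lem}

\begin{proof}
Write $\gamma(x_i)=e_{i1}\cdots e_{in_i}$. Take distinct fresh variables
$c_i$ and $v_{ij}$, and put
\[
X_i=\switch_{c_i}(v_{i1},\dots,v_{in_i}),\qquad
C_\gamma[K]=(\lambda x_1.\cdots\lambda x_m.K)\,X_1\cdots X_m.
\]
Define the stores by
\[
\begin{array}{l|c|c}
 & \sigma & \sigma'\\ \hline
c_i & 0 & n_i\\
v_{ij},\text{ if }e_{ij}=\rd(k) & k & k\\
v_{ij},\text{ if }e_{ij}=\wt(k) & k+1 & k
\end{array}
\]
so that, for a single event $e$,
\begin{equation}\label{eq:cell}
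\sigma(v_{ij})\go{e}\sigma'(v_{ij})\quad\iff\quad e_{ij}\preceq e.
\end{equation}

By Corollary~\ref{cor:logs}, the logs in question are the traces $\delta$
of $C_\gamma[K]$ with $\sigma\go{\delta}\sigma'$. By the rules for
abstraction and application, the traces of $C_\gamma[K]$ are the products
$\delta=\delta_1\cdots\delta_m$ such that, for some trace $\gamma'$ of $K$,
we have $\delta_i\der X_i:\gamma'(x_i)$ for all $i$. If $\delta$ takes each
$c_i$ from $0$ to $n_i$, then Lemma~\ref{lem:switch} shows that
$\gamma'(x_i)$ has length $n_i$, say
$\gamma'(x_i)=e'_{i1}\cdots e'_{in_i}$, and that
\[
\delta_i=\tr{c_i}{\kappa_1\cdots\kappa_{n_i}}\,
\tr{v_{i1}}{e'_{i1}}\cdots\tr{v_{in_i}}{e'_{in_i}}.
\]
Conversely, every trace $\gamma'$ of $K$ with these lengths gives a trace
$\delta$ of $C_\gamma[K]$ by this formula. The formula shows that $\gamma'$
and $\delta$ determine each other. By~\eqref{eq:cell},
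$\sigma\go{\delta}\sigma'$ if and only if $\gamma\preceq\gamma'$.

To obtain $C'_\gamma$, replace the branch $v_{ij}$ by
$\mkvar{(\lambda z.\Omega)}{(\deref v_{ij})}$ whenever $e_{ij}$ is a read.
This term has the same read events as $v_{ij}$, with the same traces, and
has no write events. The same argument now leaves only $\gamma'=\gamma$.
\end{proof}

\begin{lem}\label{lem:commands}
Let $L$ be any of the three languages, and let $M$ and $N$ be commands over
variables in $L$. If $M\cong_L N$, then $\sem{M}=\sem{N}$.
\end{lem}

\begin{proof}
First, whether $\sigma,K\eval\sigma',\Skip$ holds is invariant under
contextual equivalence of $K$. It is tested by the context which allocates
each variable $z$ in the domain of $\sigma$, assigns it $\sigma(z)$, runs
$K$, and then runs $\cond{\deref z=\sigma'(z)}{\Skip}{\Omega}$ for each
$z$.

If $L$ contains $\mk$, apply this to $C'_\gamma[M]\cong_L C'_\gamma[N]$. By
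Lemma~\ref{lem:replay}, $\gamma$ is a trace of $M$ if and only if it is a
trace of $N$, as required.

If $L=\sci$, apply it to $C_\gamma[M]\cong_L C_\gamma[N]$. For every
$\gamma$, Lemma~\ref{lem:replay} gives two facts.
\begin{enumerate}
\item[(a)] $M$ has a trace $\succeq\gamma$ if and only if $N$ has one.
\item[(b)] $M$ has at most one trace $\succeq\gamma$, because the
deterministic command $C_\gamma[M]$ has at most one log from $\sigma$.
\end{enumerate}
Let $\gamma$ be a trace of $M$. Using (a) twice, we find a trace $\gamma'$
of $N$ and a trace $\gamma''$ of $M$ with
$\gamma\preceq\gamma'\preceq\gamma''$. By (b), $\gamma''=\gamma$. Hence
$\gamma=\gamma'$ is a trace of $N$. Exchanging $M$ and $N$ gives the other
inclusion.
\end{proof}

\subsubsection*{Remark}
The commands $K_1=\zcond{\deref x}{\Skip}{\Omega}$ and $K_2=(x:=0)$ have
the single traces $\tr{x}{\rd(0)}$ and $\tr{x}{\wt(0)}$ respectively. The
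context $C_\gamma$ for the first trace accepts both commands, while the one
for the second accepts only $K_2$. The command
$\zcond{\random}{K_1}{K_2}$ has both traces and so violates (b). This is
why we use $C'_\gamma$ for $\scimr$.

\subsection{Arbitrary types}

The theorem now follows by placing terms in the tests of
Lemma~\ref{lem:probes}.

\begin{thm}[Full abstraction]\label{thm:fa}
Let $L$ be $\sci$, $\scimk$ or $\scimr$. For all terms
$\Gamma\vdash M,N:A$ of $L$,
\[
M\cong_L N\quad\iff\quad\sem{M}=\sem{N}.
\]
\end{thm}

\begin{proof}
Theorem~\ref{thm:sound} gives the implication from right to left. Suppose
that $M\cong_L N$. Abstracting the identifiers of $\Gamma$ preserves
equivalence, and the denotation of $\lambda x.M$ determines that of $M$. We
may therefore assume that $M$ and $N$ are closed.

Let $a\in\sem{A}$. Then $T_a[M]$ and $T_a[N]$ are equivalent commands over
variables, so they have the same traces by Lemma~\ref{lem:commands}. By
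Lemma~\ref{lem:probes},
\[
\eps\der M:a\iff\tau_a\der T_a[M]:*\iff\tau_a\der T_a[N]:*
\iff\eps\der N:a.
\]
Thus $\sem{M}=\sem{N}$.
\end{proof}

The denotation of a term does not depend on the language in which we regard
it, so we also recover the conservativity results of~\cite{McC10}.

\begin{cor}
Terms of $\sci$ are equivalent in $\sci$ if and only if they are equivalent
in $\scimk$. Terms of $\scimk$ are equivalent in $\scimk$ if and only if
they are equivalent in $\scimr$.
\end{cor}

\section{Conclusions}

Full abstraction of Reddy's model comes from two separate facts. Events of
every type are detected exactly by traces on free variables, and the traces
of a command over variables are determined by its contextual behaviour. The
first is proved by induction on types, with no reference to evaluation. The
second needs no induction on types, and it is the only place where the
three languages are treated differently: a read is told from a write by
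$\mk$ when that is available, and by determinism when it is not.

\end{document}
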